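# Incomplete Cholesky factorization of arbitrary positive-definite matrices at output-sensitive computational complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cholesky factors of many positive-definite matrices have few entries of significant size. Incomplete Cholesky factorization tries to compute only those entries, but the errors it makes feed back into the elimination, and no general theory has shown that it succeeds. We prove that random pivoting controls this feedback for every symmetric positive-definite $N\times N$ matrix. With pivots drawn proportionally to the squared diagonal and an increasing drop tolerance, the factorization never breaks down and always has relative accuracy $\epsilon$. Its expected fill, or its expected number of multiplications, is within a constant factor of that of the entries of the exact factor exceeding $\epsilon(2\kappa)^{-O(\log N)}$, where $\kappa$ is the condition number. The positions of these entries need not be known. By contrast, complete pivoting can amplify dropping errors by $e^{c\sqrt N}$ at bounded condition number. We deduce that every matrix with a three-dimensional graph, bounded norm and bounded inverse diagonal can be factorized in near-linear time, without geometric information. We also prove that the zero fill-in factorization of kernel matrices recommended by Schäfer, Sullivan and Owhadi is stable once each level of their ordering is shuffled.

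## 1. Introduction

### 1.1. Almost sparse Cholesky factors and the stability bottleneck

A factorization $A=LL^\top$ of a symmetric positive-definite matrix allows one to

1. solve $Ax=b$;
2. evaluate $\log\det A$;
3. sample Gaussian vectors with covariance or precision matrix $A$.

It costs $O(N^3)$ operations for a dense matrix, and $O(N^2)$ for a three-dimensional grid problem in the nested dissection ordering [10]. Often almost all of this work is spent on negligible numbers. Schäfer, Sullivan and Owhadi [20] proved this for the dense kernel matrices of elliptic Green's functions: in a suitable ordering, only $N\operatorname{polylog}(N/\epsilon)$ entries of $L$ exceed $\epsilon$.

*Incomplete Cholesky factorization* [15] discards entries during the elimination. Each discarded entry perturbs all later columns, and these perturbations affect what is discarded next. The basic question is therefore one of stability:

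> If the exact factor has few significant entries, can one compute an accurate factor while paying only for those entries?

The authors of [20] report that they found no stability result of this kind in the literature and could not prove one for the algorithm they recommend. They proved one for a modified, supernodal algorithm, using the structure of their matrices. Etter [8] meets the same obstacle in electronic structure calculations.

### 1.2. Existing approaches

Incomplete factorizations exist for every sparsity pattern when $A$ is an M-matrix [15] or is diagonally dominant after scaling [14]. For general matrices, diagonal compensation [1] and second-order schemes [11] prevent breakdown. Threshold and limited-memory rules [13, 18] control either the error or the storage. These methods do not guarantee that error and storage are small together whenever the exact factor permits it.

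For graph Laplacians, Kyng and Sachdeva [12] combine a random ordering with sampling of the fill. They obtain a near-linear algorithm whose cost is polynomial in $1/\epsilon$, and their argument uses the fact that Schur complements of Laplacians are Laplacians. For general matrices, random pivoting has been analyzed as a method of low-rank approximation [3, 7, 21], in which no entries of the selected columns are dropped.

### 1.3. Main result and overview of the paper

Our main result, Theorem 2.2, answers the question above for all positive-definite matrices, provided that the pivots are random. No decay, sign pattern or geometry is assumed. The result covers threshold dropping, limited-memory dropping and prescribed patterns, and it extends to prescribed hierarchical orderings that are randomized within each level.

Section 2 states the algorithm and the theorems. Section 3 explains the mechanism, Section 4 counts operations, and Section 5 gives the proofs. Section 6 contains extensions and a counterexample for complete pivoting. Section 7 discusses related work, and Section 8 states what remains open.

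## 2. Overview of the algorithm and its setting

### 2.1. The class of matrices

Let $A\in\mathbb R^{I\times I}$ be symmetric, with $N=\#I\ge2$, and scaled so that
$$\kappa^{-1}\mathrm{Id}\preceq A\preceq \mathrm{Id}\tag{2.1}$$
for a known $\kappa\ge1$. Fix $\epsilon\in(0,1)$ and put $\Lambda:=2N\kappa$. We write $\|\cdot\|$ for the Euclidean and operator norms, and we count exact arithmetic operations.

Given an elimination ordering $i_1,\dots,i_N$, let $R_k:=\{i_k,\dots,i_N\}$ and let $S_k$ be the Schur complement of $A$ onto $R_k$. The exact Cholesky factor has columns $L_{:,k}=S_ke_{i_k}/\sqrt{(S_k)_{i_ki_k}}$, padded with zeros. Its *$\eta$-significant entries* in column $k$ are indexed by
$$T_k^\eta:=\{j\in R_{k+1}: |L_{jk}|>\eta\}.$$

### 2.2. Incomplete Cholesky factorization with penalized dropping

A *cost* is a family of functions $c_k$ from the subsets of $R_{k+1}$ to $[0,N^2]$, where $c_k$ may depend on $i_1,\dots,i_k$. The main examples are $c_k(T)=\#T$, which measures storage, and $c_k(T)=(\#T)^2$, which measures multiplications. The cost of the significant entries is
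$$c_k^\eta:=\min\{c_k(T):T\supset T_k^\eta\}.$$

**Algorithm 2.1.** Set $R_1=I$ and $\hat S_1=A$. For $k=1,\dots,N$:

1. Put $w_j:=(\hat S_k)_{jj}$ for $j\in R_k$. Draw a pivot $i=i_k\in R_k$ and put $R_{k+1}:=R_k\setminus\{i\}$.
2. Put $y:=\hat S_ke_i$. Choose the set $T=T_k\subset R_{k+1}$ that minimizes
$$\sum_{j\in R_{k+1}\setminus T}\frac{w_j}{w_i}\,y_j^2+\tau_k^2\,c_k(T).\tag{2.2}$$
3. Let $z$ equal $y$ on $T_k\cup\{i\}$ and zero elsewhere. Put $\hat L_{:,k}:=z/\sqrt{w_i}$, and let $\hat S_{k+1}$ be the restriction of $\hat S_k-zz^\top/w_i$ to $R_{k+1}$.

The pivot rule and the tolerances $\tau_k$ are specified below. Ties are broken by a fixed order on the subsets of $I$, so the pivots determine the whole computation.

For $c_k(T)=\#T$, step 2 is threshold dropping: it keeps the entries with $|y_j|\sqrt{w_j/w_i}>\tau_k$. If instead $T_k$ is read from a prescribed pattern, the output is the zero fill-in factorization ICHOL(0).

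We call $\hat L$ *$\epsilon$-accurate* if
$$(1-\epsilon)A\preceq\hat L\hat L^\top\preceq(1+\epsilon)A.\tag{2.3}$$

### 2.3. The pivot rule and the drop tolerance

We draw pivots proportionally to the squared diagonal, a rule studied for low-rank approximation by Steinerberger [21]:
$$\mathbb P(i_k=i\mid i_1,\dots,i_{k-1})=a_kw_i^2,\qquad a_k:=\Big(\sum_{j\in R_k}w_j^2\Big)^{-1}.\tag{2.4}$$
With $p:=\lceil7\log_2N\rceil$, the tolerances are
$$t_k:=p+a_1+\dots+a_k,\qquad \tau_k:=\epsilon\Lambda^{-8}\Big(\frac{t_k}{5\kappa^2p}\Big)^{10^4p}.\tag{2.5}$$

Write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation under *exact* elimination with pivot probabilities proportional to $(S_k)_{ii}^2$. This law depends only on $A$.

**Theorem 2.2.** *There is an absolute constant $C$ with the following property. Let $A$ satisfy (2.1), let $(c_k)$ be any cost, and put $\eta:=\epsilon(2\kappa)^{-C\log N}$. Then Algorithm 2.1 with (2.4) and (2.5) never breaks down, always returns an $\epsilon$-accurate factor, and satisfies*
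$$\mathbb E\sum_{k=1}^Nc_k(T_k)\le3\,\mathbb E^*\sum_{k=1}^Nc_k^\eta+\frac2N.$$
*In particular, for $c_k(T)=(\#T)^2$ its expected number of operations is*
$$O\Big(\Big(\operatorname{nnz}(A)+\mathbb E^*\sum_k(\#T_k^\eta)^2\Big)\log N\Big).$$

If the exact factor decays exponentially, the gap between $\epsilon$ and $\eta$ enlarges the truncation radius by only $O(\log N\log2\kappa)$ decay lengths. Thus a decay estimate for the exact factor yields a fast algorithm with no further stability analysis.

### 2.4. Sparse matrices with bounded inverse diagonal

The graph of $A$ joins $i$ and $j$ when $A_{ij}\ne0$.

**Theorem 2.3.** *Let $0\prec A\preceq\mathrm{Id}$ and $d\ge2$. Assume that*

1. *every ball of radius $r\ge1$ in the graph of $A$ has at most $C_0r^d$ vertices;*
2. *$(A^{-1})_{ii}\le g$ for all $i$.*

*Run Algorithm 2.1 in a uniformly random ordering, with $\kappa=Ng$, $c_k(T)=(\#T)^2$ and $\tau_k=\epsilon\Lambda^{-8}(N-k+1)^{-\lceil4000g^2\rceil}$. Its output is always $\epsilon$-accurate, and its expected number of operations is at most*
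$$C(C_0,d)\,\big(N+N^{3-6/d}\big)\log N\,\big(g^5\log N\,\log^2(N/\epsilon)\big)^d.$$

For $d=3$ and bounded $g$, this is $O(N\log^4N\log^6(N/\epsilon))$. The condition number can be polynomially large, and nothing is assumed about the signs of the entries or the smoothness of the low eigenvectors. The class includes:

- Precision matrices of finite-range Gaussian Markov random fields on subsets of $\mathbb Z^3$ with bounded interactions and bounded variances.
- Matrices $M^\top M$, where $M$ is any invertible matrix with $\|M\|\le1$ whose graph has cubic growth and whose inverse has rows of bounded Euclidean norm.
- Nodal stiffness matrices of symmetric $H^1$-coercive systems with bounded measurable coefficients, on quasi-uniform meshes of width $h$ of a three-dimensional Lipschitz polyhedron. Before scaling, $\|A\|\le Ch$. Moreover $(A^{-1})_{ii}=\max_u u_i^2/u^\top Au\le C/h$, because finite element functions satisfy $\|u\|_{L^\infty}\le Ch^{-1/2}\|u\|_{L^6}\le Ch^{-1/2}\|u\|_{H^1}$.

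### 2.5. Dense kernel matrices

We recall the setting of [20, Example 5.1]. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $s>d/2$ an integer. Let $G$ be the Green's function of a symmetric, positive, local isomorphism $\mathcal L:H_0^s(\Omega)\to H^{-s}(\Omega)$, and put $\Theta_{ij}:=G(x_i,x_j)$.

The indices are divided into levels $J^{(1)},\dots,J^{(q)}$. For fixed $h,\delta_0\in(0,1)$, the points of the first $k$ levels come within $h^k$ of every point of $\Omega$, and lie at least $\delta_0h^k$ from each other and from $\partial\Omega$. Put
$$\varrho(i,j):=h^{-\min(k,l)}|x_i-x_j|\qquad(i\in J^{(k)},\ j\in J^{(l)}).$$
The maximin ordering of a homogeneous point set splits into such levels. The simple pattern recommended in [20] lies between two sets of the form $\{\varrho\le\rho\}$ with comparable radii.

**Theorem 2.4.** *Order the levels from coarse to fine, and order each level independently and uniformly at random. Let the sparsity pattern contain $\{\varrho\le\rho\}$, where $\rho\ge C\log(N/\epsilon)$ and $C$ depends only on $d,s,\Omega,h,\delta_0,\|\mathcal L\|,\|\mathcal L^{-1}\|$. Then, with probability at least $1-\epsilon$, ICHOL(0) does not break down and $\|\Theta-\hat L\hat L^\top\|_{\mathrm{Fro}}\le\epsilon$.*

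This is the same radius as in [20, Theorem 2.1]. A shuffle therefore replaces the supernodes and the coloring used there.

## 3. Why it works: the role of random pivots

This section is informal and is not used in the proofs.

### 3.1. The feedback of dropping errors

Let $E_k:=\hat S_k-S_k$. Dropping only tiny entries guarantees accuracy, but $E_k$ may then push negligible entries above the tolerance and create fill. Prescribing the pattern guarantees sparsity, but $E_k$ may then grow. In an unfavorable ordering, the error always sits in the next pivot column and is amplified at every step.

### 3.2. A random column carries only its share of the error

Suppose that $n$ indices remain and their diagonal entries are comparable. A random column contains on average a fraction $1/n$ of $\|E_k\|_{\mathrm{Fro}}^2$. Only this part of the error interacts with the dropping rule. If $\|S_k\|$ is comparable to the diagonal, the mean square error grows by a factor $1+O(1/n)$ per step, and the product of these factors is polynomial in $N$.

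### 3.3. Large eigenvalues are eliminated quickly

In general $1/n$ is replaced by $\|B_k\|/\operatorname{tr}B_k$, where $B_k$ is a diagonal scaling of $S_k$. This ratio can be large. However, it is also the rate at which random pivots remove the top eigenvalue of $B_k$, so its sum over $k$ is only $O(\log N\log2\kappa)$. The tolerance (2.5) grows fast enough to stay ahead of the error.

## 4. Implementation

**Lemma 4.1.** *For $c_k(T)=(\#T)^r$ with $r\in\{1,2\}$, Algorithm 2.1 takes $O(\operatorname{nnz}(A)+\sum_k(\#T_k)^2)$ operations, apart from choosing pivots and tolerances. Rules (2.4) and (2.5) add $O((N+\sum_k\#T_k)\log N)$ operations.*

*Proof.* Store $\hat L$ by rows and columns, and store only the diagonal of $\hat S_k$. Form the pivot column on $R_k$ as
$$y=A_{:,i}-\sum_{m<k:\ i\in T_m}\hat L_{im}\hat L_{:,m}.$$
Column $m$ is used $\#T_m$ times, at cost $O(\#T_m)$ each time.

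The minimizer of (2.2) keeps the $b$ largest values of $w_jy_j^2/w_i$, where $b$ is the last rank at which this value exceeds $\tau_k^2(b^r-(b-1)^r)$, up to ties. Bisection with linear-time selection finds $b$ in time $O(\operatorname{nnz}(y))$. Finally, a binary tree of partial sums of the $w_j^2$ supports each draw and each diagonal update in time $O(\log N)$. ∎

## 5. Analysis of the algorithm

### 5.1. Algebraic identities and backward error

At step $k$ with pivot $i$, abbreviate $S=S_k$ and $E=E_k=\hat S_k-S_k$, and put
$$s:=Se_i,\qquad f:=Ee_i,\qquad u:=z-s.$$
Thus $y=s+f$ and $w_i=S_{ii}+E_{ii}$. Subtracting the exact update from the computed one shows that $E_{k+1}$ is the restriction of $E-F_1-F_2-F_3$ to $R_{k+1}$, where
$$F_1=\frac{su^\top+us^\top}{w_i},\qquad F_2=-\frac{E_{ii}\,ss^\top}{w_iS_{ii}},\qquad F_3=\frac{uu^\top}{w_i}.\tag{5.1}$$

With zero padding we also have $\hat S_k-zz^\top/w_i=\hat S_{k+1}+(y-z)e_i^\top+e_i(y-z)^\top$. Hence
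$$A-\Delta_k=\sum_{m<k}\hat L_{:,m}\hat L_{:,m}^\top+\hat S_k,\tag{5.2}$$
where the symmetric matrix $\Delta_k$ consists of the entries dropped before step $k$. In particular, $\hat S_k$ is the Schur complement of $A-\Delta_k$ onto $R_k$.

**Lemma 5.1.** *Put $\delta:=\Lambda^{-5}$. If $\tau_m\le\epsilon\Lambda^{-8}$ for all $m<k$, then $(1-\delta)S_k\preceq\hat S_k\preceq(1+\delta)S_k$. Consequently, at step $k$,*
$$\|E\|\le\delta,\qquad \tfrac12S_{jj}\le w_j\le2S_{jj},\qquad \tfrac1{2\kappa}\le w_j\le1.\tag{5.3}$$
*If the bound on $\tau_m$ holds for all $m\le N$, then $\hat L$ is $\epsilon\delta$-accurate.*

*Proof.* We use induction on $k$. At each earlier step, comparison with $T=R_{m+1}$ shows that the minimum of (2.2) is at most $\tau_m^2N^2$. By (5.3) at that step, $\|y-z\|^2\le2\kappa N^2\tau_m^2$. Therefore
$$\|\Delta_k\|_{\mathrm{Fro}}^2\le4\kappa N^3\epsilon^2\Lambda^{-16}\le\epsilon^2\Lambda^{-12},$$
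so $-\epsilon\delta A\preceq\Delta_k\preceq\epsilon\delta A$. Schur complementation is monotone and positively homogeneous, which gives the first claim. The bounds (5.3) follow because $\kappa^{-1}\mathrm{Id}\preceq S_k\preceq\mathrm{Id}$ and the computed diagonal never increases. Taking $k=N+1$ in (5.2) gives the last claim. ∎

### 5.2. Propagation of the error through one step

We treat all pivot rules satisfying the following condition. Write $\mathbb E_k$ for expectation conditional on $i_1,\dots,i_{k-1}$.

**Condition 5.2.** The positive numbers $a_k,\mu_k,\tau_k$ are determined by $i_1,\dots,i_{k-1}$, the number $\eta>0$ is deterministic, and:

1. the conditional probability of $i_k=i$ is at most $a_kw_i^2$;
2. for $k\ge2$, we have $\mu_k\le\mu_{k-1}$ and $\mu_k\tau_k^2\ge(1+2000a_k\mu_k)\,\mu_{k-1}\tau_{k-1}^2$;
3. $2N^2\eta\le\tau_k\le\epsilon\Lambda^{-8}$.

At step $k$ put $a=a_k$, $\mu=\mu_k$, $W=\operatorname{diag}(w)$, and
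$$B_k:=W^{1/2}SW^{1/2},\qquad |x|_i^2:=\frac{x^\top Wx}{w_i}.$$
On symmetric matrices define the inner product
$$\langle X,Y\rangle:=\operatorname{tr}(WXWY)+\mu\sum_jX_{jj}Y_{jj}.$$
We measure the error by $\Phi_k:=\langle E,E\rangle=\Phi'+\Phi''$, where $\Phi'=\operatorname{tr}(WEWE)$ and $\Phi''=\mu\sum_jE_{jj}^2$. The second part is needed because an error in the pivot itself spreads over the whole matrix through $F_2$. We have $\Phi_1=0$, and we set $\Phi_{N+1}=0$.

**Lemma 5.3.** *Assume Condition 5.2 and $\|B_k\|\le\mu_k$. With $U:=|u|_i$,*
$$\mathbb E_k\Phi_{k+1}\le(1+25a\mu)\Phi_k+81\mu\,\mathbb E_kU^2.$$

*Proof.* Neither the $w_j$ nor $\mu$ increase with $k$. Hence, by (5.1),
$$\Phi_{k+1}\le\Phi_k+2\sum_{m=1}^3|\langle E,F_m\rangle|+3\sum_{m=1}^3\langle F_m,F_m\rangle.\tag{5.4}$$
The assumption $\|B_k\|\le\mu$ implies $SWS\preceq\mu S$. Together with positivity of $S$ and (5.3), this gives
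$$\sum_jw_jS_{ji}^2\le\mu S_{ii}\le2\mu w_i,\qquad S_{ji}^2\le2w_jS_{ii}\le4w_jw_i.\tag{5.5}$$
Define $\alpha_i:=\|W^{1/2}EWSe_i\|$ and $\beta_i:=(\sum_jE_{jj}^2S_{ji}^2/w_j)^{1/2}$. Then
$$\sum_iw_i\alpha_i^2=\|W^{1/2}EW^{1/2}B_k\|_{\mathrm{Fro}}^2\le\mu^2\Phi',\qquad \sum_iw_i\beta_i^2\le2\Phi'',\tag{5.6}$$
where the second bound follows by summing over $i$ first and using (5.5).

*The term $F_1$.* By (5.5),
$$\langle F_1,F_1\rangle\le\frac{4(s^\top Ws)(u^\top Wu)+4\mu\sum_js_j^2u_j^2}{w_i^2}\le24\mu U^2.$$
By the Cauchy–Schwarz inequality,
$$|\langle E,F_1\rangle|=\frac2{w_i}\Big|u^\top WEWs+\mu\sum_jE_{jj}s_ju_j\Big|\le\frac{2U(\alpha_i+\mu\beta_i)}{\sqrt{w_i}}\le2\mu U^2+\frac{\alpha_i^2/\mu+\mu\beta_i^2}{w_i}.$$
The pivot $i$ has probability at most $aw_i^2$, so (5.6) yields
$$\mathbb E_k|\langle E,F_1\rangle|\le2\mu\,\mathbb E_kU^2+2a\mu\Phi_k.$$

*The term $F_2$.* Again by (5.5),
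$$\langle F_2,F_2\rangle=E_{ii}^2\,\frac{(s^\top Ws)^2+\mu\sum_js_j^4}{w_i^2S_{ii}^2}\le\frac{3\mu^2E_{ii}^2}{w_i^2}.$$
Thus $\mathbb E_k\langle F_2,F_2\rangle\le3a\mu\Phi_k$. The cancellation of $w_i^2$ here is the reason for squaring the diagonal in the pivot rule.

Next, $|s^\top WEWs|\le\sqrt{2\mu w_i}\,\alpha_i$ and $aw_i^2/(w_iS_{ii})\le2a$. Therefore
$$\mathbb E_k|\langle E,F_2\rangle|\le2a\Big(\sqrt{2\mu}\sum_i|E_{ii}|\sqrt{w_i}\,\alpha_i+\mu\sum_{i,j}|E_{ii}E_{jj}|S_{ij}^2\Big).$$
By (5.6), the first term in parentheses is at most $\mu\sqrt{2\Phi'\Phi''}\le\mu\Phi_k$. Since $2|E_{ii}E_{jj}|\le E_{ii}^2w_j/w_i+E_{jj}^2w_i/w_j$, the second is at most $\mu\sum_iw_i\beta_i^2\le2\mu\Phi_k$. Hence $\mathbb E_k|\langle E,F_2\rangle|\le6a\mu\Phi_k$.

*The term $F_3$.* From (5.3) we obtain $\mu\ge(B_k)_{jj}\ge1/(2\kappa^2)$ and
$$U\le|f|_i+|y-z|_i\le\sqrt{2\kappa}\,\delta+N\tau_k\le\Lambda^{-4}.$$
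It follows that
$$\langle F_3,F_3\rangle\le(1+4\kappa^2\mu)U^4\le6\kappa^2\mu U^4\le\mu U^2.$$
Also $\Phi_k\le(1+\mu)N\delta^2\le3\kappa^2\mu N\delta^2$, so $|\langle E,F_3\rangle|\le\sqrt{18N}\,\kappa^2\delta\,\mu U^2\le\mu U^2$.

Insert these six bounds in (5.4). The coefficient of $a\mu\Phi_k$ is $2(2+6)+3\cdot3=25$, and that of $\mu\,\mathbb E_kU^2$ is $2(2+1)+3(24+1)=81$. ∎

### 5.3. Comparison with the exact factor

**Theorem 5.4.** *Under Condition 5.2, Algorithm 2.1 always returns an $\epsilon$-accurate factor, and*
$$\mathbb E\sum_kc_k(T_k)\le2\,\mathbb E\sum_kc_k^\eta+N^{-2}+N^3\,\mathbb P\big(\|B_k\|>\mu_k\text{ for some }k\big).$$

*Proof.* Accuracy follows from Lemma 5.1.

Let $P_k$ be the minimum of (2.2), and let $P_k^*$ be the minimum with the exact column $s$ in place of $y$. For each $T$, the square root of (2.2) is $1$-Lipschitz in $y$ with respect to $|\cdot|_i$. Hence $\sqrt{P_k}\le\sqrt{P_k^*}+|f|_i$. Since $U\le|f|_i+\sqrt{P_k}$, we get
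$$U^2\le2P_k^*+8|f|_i^2,\qquad \tau_k^2c_k(T_k)\le P_k\le\tfrac32P_k^*+3|f|_i^2.$$
The error in the pivot column satisfies
$$\mathbb E_k|f|_i^2\le a\sum_{i,j}w_iw_jE_{ji}^2\le a\Phi_k.$$
If $\|B_k\|\le\mu_k$, Lemma 5.3 now gives $\mathbb E_k\Phi_{k+1}\le(1+673a\mu)\Phi_k+162\mu\,\mathbb E_kP_k^*$. Consequently
$$\mathbb E_k\Big[\frac{\Phi_{k+1}}{324}+\mu\tau_k^2c_k(T_k)\Big]\le(1+1645a\mu)\frac{\Phi_k}{324}+2\mu\,\mathbb E_kP_k^*.$$
Put $Z_1:=0$ and $Z_{k+1}:=\Phi_{k+1}/(324\mu_k\tau_k^2)$. Dividing by $\mu_k\tau_k^2$ and using Condition 5.2(2), we find
$$\mathbb E_k\big[Z_{k+1}+c_k(T_k)\big]\le Z_k+2\,\mathbb E_kP_k^*/\tau_k^2.\tag{5.7}$$

Let $\chi_k$ be the indicator that $\|B_m\|\le\mu_m$ for all $m\le k$. It is determined by $i_1,\dots,i_{k-1}$ and is nonincreasing in $k$. Multiply (5.7) by $\chi_k$, take expectations and sum. Since $Z_k\ge0$,
$$\mathbb E\sum_k\chi_kc_k(T_k)\le2\,\mathbb E\sum_kP_k^*/\tau_k^2.$$
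For $j\in R_{k+1}\setminus T_k^\eta$ we have $w_js_j^2/w_i=w_jS_{ii}L_{jk}^2/w_i\le2\eta^2$. By Condition 5.2(3),
$$P_k^*/\tau_k^2\le c_k^\eta+2N\eta^2/\tau_k^2\le c_k^\eta+\tfrac12N^{-3}.$$
Finally, the total cost is at most $N^3$ on the event $\chi_N=0$. ∎

### 5.4. Decay of the largest eigenvalue

For the choices (2.4) and (2.5), induction with Lemma 5.1 gives $a_k\le4\kappa^2/(N-k+1)$. Hence
$$p\le t_k\le p+4\kappa^2(1+\log N)\le5\kappa^2p,\qquad \tau_k\le\epsilon\Lambda^{-8}.\tag{5.8}$$
In particular, (5.3) holds at every step.

**Lemma 5.5.** *Under (2.4) and (2.5), with probability at least $1-N^{-4}$ we have $\|B_k\|\le9p/t_k$ for all $k$.*

*Proof.* Write $B=B_k$. For the pivot $i$ put $v:=B^{1/2}e_i/\sqrt{B_{ii}}$ and $\Pi:=\mathrm{Id}-vv^\top$. With zero padding,
$$W^{1/2}S_{k+1}W^{1/2}=B^{1/2}\Pi B^{1/2}.$$
Since the weights do not increase, the ordered eigenvalues of $B_{k+1}$ are bounded by those of this matrix, which are those of $\Pi B\Pi$. Let $(x_l)$ be an orthonormal eigenbasis of $\Pi B\Pi$ on $v^\perp$. By Jensen's inequality,
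$$\operatorname{tr}B_{k+1}^p\le\sum_l(x_l^\top Bx_l)^p\le\sum_lx_l^\top B^px_l=\operatorname{tr}B^p-\frac{(B^{p+1})_{ii}}{B_{ii}}.$$
The pivot $i$ has probability $a_kw_i^2\ge a_kB_{ii}/2$. Therefore
$$\mathbb E_k\operatorname{tr}B_{k+1}^p\le\operatorname{tr}B^p-\tfrac12a_k\operatorname{tr}B^{p+1}.$$

Put $Y_k:=t_{k-1}^p\operatorname{tr}B_k^p$, with $t_0=p$. The number $t_k$ is known before $i_k$ is drawn, and $t_k^p-t_{k-1}^p\le pa_kt_k^{p-1}$. Summing over the eigenvalues $\lambda$ of $B$, we obtain
$$\mathbb E_kY_{k+1}-Y_k\le\frac{a_k}{t_k}\sum_\lambda(\lambda t_k)^p\Big(p-\frac{\lambda t_k}2\Big)\le Np(2p)^p,$$
because the terms with $\lambda t_k>2p$ are negative. As $Y_1\le Np^p$, we have $\mathbb EY_k\le N^2(p+1)(2p)^p\le N^2(4p)^p$. Markov's inequality gives
$$\mathbb P(t_{k-1}\|B_k\|>8p)\le N^22^{-p}\le N^{-5}.$$
Moreover $a_k\|B_k\|\le a_k\operatorname{tr}B_k\le2\le p$ always. A union bound over $k$ completes the proof. ∎

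*Proof of Theorem 2.2.* Take $\mu_k:=9p/t_k$. Then $\mu_k\tau_k^2$ is proportional to $t_k^{20000p-1}$, and Bernoulli's inequality gives
$$\frac{\mu_k\tau_k^2}{\mu_{k-1}\tau_{k-1}^2}\ge1+(20000p-1)\frac{a_k}{t_k}\ge1+2000a_k\mu_k.$$
By (5.8), $\tau_k\ge\epsilon\Lambda^{-8}(5\kappa^2)^{-10^4p}$. This is at least $2N^2\eta$ if the constant in the definition of $\eta$ is large enough. Thus Condition 5.2 holds. Theorem 5.4 and Lemma 5.5 give accuracy and the bound
$$\mathbb E\sum_kc_k(T_k)\le2\,\mathbb E\sum_kc_k^\eta+2/N.$$

The sum on the right is a nonnegative function of the ordering alone. By Lemma 5.1, the probability of any ordering under (2.4) is at most $\big(\frac{1+\delta}{1-\delta}\big)^{2N}\le\frac32$ times its probability under $\mathbb P^*$. This proves the cost estimate. The operation count follows from Lemma 4.1. ∎

### 5.5. Screening by random subsets

For Theorem 2.3 we must count the significant entries of the exact factor. We use the matrix Chernoff bound [22, Theorem 1.1] in the following form. If independent positive semidefinite $N\times N$ matrices have norm at most $1/b$ and their sum $X$ has mean $\mathrm{Id}$, then $\mathbb P(\lambda_{\min}(X)\le1/2)\le Ne^{-b/8}$.

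**Lemma 5.6.** *Let $A$ be as in Theorem 2.3, let $R\subset I$ be uniformly random of size $n=\theta N\ge1$, and put $b:=\lceil32\log N\rceil$ and $\lambda:=\theta/(bg)$. With probability at least $1-N^{-3}$, the Schur complement $S$ of $A$ onto $R$ satisfies*
$$|S_{ij}|\le2\lambda^{-1}e^{-2r\sqrt\lambda}$$
*for all integers $r\ge1$ and all $i,j\in R$ at graph distance greater than $r+1$.*

*Proof.* Generate $R$ by drawing $n$ independent uniform indices $j_1,\dots,j_n$ and completing their set at random to size $n$. Put $M:=\theta\,\mathrm{Id}+bgA$.

Consider the $n$ matrices $M^{-1/2}e_{j_m}e_{j_m}^\top M^{-1/2}$ together with $b$ copies of $gM^{-1/2}AM^{-1/2}$. Each has norm at most $1/b$, since $M\succeq bgA$ and $(A^{-1})_{jj}\le g$. Their sum has mean $\mathrm{Id}$. With the stated probability, therefore,
$$\sum_me_{j_m}e_{j_m}^\top+bgA\succeq\tfrac12(\theta\,\mathrm{Id}+bgA).$$
Testing on vectors supported on $Q:=I\setminus R$ gives $A_{QQ}\succeq\lambda\,\mathrm{Id}$.

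We conclude as in [4]. Chebyshev approximation provides a polynomial $\pi$ of degree $r-1$ with $|1-x\pi(x)|\le2e^{-2r\sqrt\lambda}$ on $[\lambda,1]$. The matrix $A_{RR}-A_{RQ}\pi(A_{QQ})A_{QR}$ vanishes at distances greater than $r+1$. It differs from $S$ by at most $2\lambda^{-1}e^{-2r\sqrt\lambda}$ in operator norm. ∎

*Proof of Theorem 2.3.* Since $\|A^{-1}\|\le\operatorname{tr}A^{-1}\le Ng$, (2.1) holds. Put $n=N-k+1$ and $\nu=\lceil4000g^2\rceil$. We have $(S_k)_{ii}\ge1/(A^{-1})_{ii}\ge1/g$, so $w_i\ge1/(2g)$ by Lemma 5.1. Condition 5.2 therefore holds with
$$a_k=4g^2/n,\qquad\mu_k=1,\qquad\eta=\tfrac12\epsilon\Lambda^{-8}N^{-\nu-2},$$
because $\tau_k^2/\tau_{k-1}^2=(1+1/n)^{2\nu}\ge1+8000g^2/n$. Also $\|B_k\|\le1$ always. By Theorem 5.4 and Lemma 4.1, it suffices to bound $\sum_k\mathbb E(\#T_k^\eta)^2$.

We have $|L_{jk}|\le\sqrt g\,|(S_k)_{ji_k}|$ and $\log(1/\eta)\le Cg^2\log(N/\epsilon)$. Outside the exceptional event of Lemma 5.6, $T_k^\eta$ thus lies in the ball about $i_k$ of radius
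$$Cg^{5/2}(\log N)^{1/2}\log(N/\epsilon)\,\theta^{-1/2},\qquad\theta=n/N.$$
The exceptional events contribute at most $1$ to the sum.

Let $X$ be the number of points of $R_{k+1}$ in this ball. Given $i_k$, each other index belongs to $R_{k+1}$ with probability at most $\theta$, and each pair with probability at most $\theta^2$. Using the volume bound, $d\ge2$ and $X\le n$, we get
$$\mathbb EX^2\le C\big(g^5\log N\log^2(N/\epsilon)\big)^d\,\min\{n,(N/n)^{d/2-1}\}^2.$$
The function $n\mapsto n\min\{n,(N/n)^{d/2-1}\}^2$ is a power function on each side of $n=N^{1-2/d}$. Its maximum on $[1,N]$ is therefore at most $N+N^{3-6/d}$. Summing over $n$ with $\sum_n1/n\le1+\log N$ completes the proof. ∎

### 5.6. Stability in the shuffled maximin ordering

For kernel matrices, stronger decay estimates permit an entrywise analysis of (5.1). This avoids the quasi-polynomial factor of Theorem 2.2. Given an ordering $\prec$, define the exact multipliers and recursive weights by
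$$V_{ji}:=\frac{(S_k)_{ji}}{(S_k)_{ii}}\quad(i=i_k\prec j),\qquad\omega_j:=1+8\sum_{i\prec j}|V_{ji}|\,\omega_i,\qquad\omega_*:=\max_j\omega_j.$$

**Lemma 5.7.** *Let $A$ satisfy (2.1). Suppose that $|V_{ji}|\le\eta$ outside the sparsity pattern and that $8N\kappa\eta\omega_*^2\le1$. Then ICHOL(0) does not break down, and $\|A-\hat L\hat L^\top\|_{\mathrm{Fro}}\le2N\eta\omega_*^2$.*

*Proof.* We show by induction that $|(E_k)_{jl}|\le\eta\omega_j\omega_l$. At a step where this holds, $w_i\ge S_{ii}/2\ge1/(2\kappa)$. The entry $u_j$ equals $E_{ji}$ inside the pattern and $-S_{ji}$ outside it, so $|u_j|\le\eta\omega_j\omega_i$. By (5.1),
$$|(F_1+F_2+F_3)_{jl}|\le2\eta\Big(|V_{ji}|\omega_i\omega_l+\omega_j|V_{li}|\omega_i+|V_{ji}||V_{li}|\omega_i^2+\kappa\eta\omega_*^2\omega_j\omega_l\Big).$$
Sum over the pivots used so far, and use $\sum_i|V_{ji}|\omega_i\le\omega_j/8$. The result is at most $(\frac14+\frac14+\frac1{32}+\frac14)\eta\omega_j\omega_l$, which closes the induction. Every dropped entry is at most $2\eta\omega_*^2$ in absolute value, so (5.2) gives the claim. ∎

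*Proof of Theorem 2.4.* Multiply the rows and columns of level $k$ by $h^{kd/2}$ and call the result $\bar\Theta$. Let $\bar\Theta^{(k)}$ be its restriction to the first $k$ levels, and put $A^{(k)}:=(\bar\Theta^{(k)})^{-1}$ and $H:=h^s$. By [20, Theorems 5.6 and 5.16]:

- (a) $|A^{(k)}_{ij}|\le C\big(A^{(k)}_{ii}A^{(k)}_{jj}\big)^{1/2}e^{-\gamma\varrho(i,j)}$.
- (b) $\lambda_{\min}(\bar\Theta^{(k)})\ge H^{2k}/C$. After the first $k$ levels are eliminated, the diagonal block of each remaining level has norm at most $CH^{2k}$.

The last bound also holds for $k=0$, since $G$ is bounded and $\#J^{(l)}\le Ch^{-ld}$. By packing, $\sum_{i\in J^{(k)}}e^{-\gamma'\varrho(i,j)}\le C(\gamma')$ for every $\gamma'>0$ and every $j$ of level at least $k$.

Theorem 5.18 of [20] states that a matrix with $q'$ levels satisfying (a) and (b) has Cholesky entries bounded by $C_1^{q'}e^{-\gamma_1\varrho(i,j)}$, in every ordering compatible with the levels. The constants depend only on those in (a), (b) and the packing bound.

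Fix $k\le l$. Take the Schur complement of $\bar\Theta^{(l)}$ onto the levels $k,\dots,l$, and divide it by $H^{2(k-1)}$. This matrix has $l-k+1$ levels. The inverses of its leading blocks are scaled principal submatrices of the $A^{(m)}$, and its Schur complements are scaled blocks of those of $\bar\Theta$. It thus inherits (a) and (b). By (b), the pivots of $\bar\Theta$ on level $k$ are at least $H^{2k}/C$. We conclude that, in every compatible ordering,
$$|V_{ji}|\le\Gamma_{ji}:=C^{l-k+1}e^{-\gamma_1\varrho(i,j)}\quad(i\in J^{(k)},\ j\in J^{(l)}),\qquad\sum_{i\in J^{(k)}}\Gamma_{ji}\le C_2^{l-k+1},\tag{5.9}$$
with $C,C_2\ge1$.

Expanding the recursion writes $\omega_j$ as the sum of $\prod_m8|V_{j_{m-1}j_m}|$ over all chains $j=j_0\succ j_1\succ\dots\succ j_n$, with $n\ge0$. Consider a sequence of distinct indices with nonincreasing levels, in which $n_k$ of $j_1,\dots,j_n$ lie on level $k$. It is a chain with probability at most $\prod_k1/n_k!$. The numbers $n_k$ determine the level of each $j_m$. Hence (5.9) gives
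$$\mathbb E\,\omega_j\le C_2^q\prod_{k=1}^q\sum_{n_k\ge0}\frac{(8C_2)^{n_k}}{n_k!}=\big(C_2e^{8C_2}\big)^q\le N^C,$$
since $q\le C\log N$. Thus $\omega_*\le N^{C+1}/\epsilon$ with probability at least $1-\epsilon$.

Apply Lemma 5.7 to $\bar\Theta/\|\bar\Theta\|$. Here $\kappa\le N^C$ by (b), and we may take $\eta=N^Ce^{-\gamma_1\rho}$ by (5.9). ICHOL(0) commutes with diagonal scaling, and undoing the scaling multiplies the error by at most $N^C$. A sufficiently large constant in $\rho\ge C\log(N/\epsilon)$ proves the theorem. ∎

## 6. Extensions and byproducts

### 6.1. Prescribed patterns and limited memory

Let $\mathcal F_k$ be a nonempty family of subsets of $R_{k+1}$, determined by $i_1,\dots,i_k$. The *constrained algorithm* uses rule (2.4) and chooses $T_k\in\mathcal F_k$ to minimize the first term of (2.2). A single admissible set gives ICHOL(0). The family of all sets of size at most $m_k$ gives a limited-memory factorization. Neither $\kappa$ nor a tolerance is needed as input.

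**Corollary 6.1.** *Let $\eta$ be as in Theorem 2.2. Suppose that, with $\mathbb P^*$-probability at least $1-\sigma$, every $T_k^\eta$ is contained in a member of $\mathcal F_k$. Then, with probability at least $1-3N\sigma-2/N$, the constrained algorithm does not break down and is $\epsilon$-accurate.*

*Proof.* Apply Theorem 2.2 with $c_k(T)=0$ for $T\in\mathcal F_k$ and $c_k(T)=1$ otherwise. The expected number of inadmissible sets chosen by Algorithm 2.1 is at most $3N\sigma+2/N$. Run both algorithms with the same randomness. They coincide whenever Algorithm 2.1 chooses no inadmissible set. ∎

### 6.2. Hierarchical orderings

Nested dissection, multicolor and maximin orderings divide $I$ into a few groups $J^{(1)},\dots,J^{(q)}$ that are eliminated in succession. Let $\mathbb E^{**}$ refer to exact elimination that follows the groups and samples proportionally to $(S_k)_{ii}^2$ within the current one.

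**Corollary 6.2.** *Let $A$ satisfy (2.1), and let $D$ be diagonal with entries $\Lambda^{-2(l-1)}$ on $J^{(l)}$. Apply the algorithm of Theorem 2.2 to $DAD$. Then $D^{-1}\hat L$ is an $\epsilon$-accurate factor of $A$, and*
$$\mathbb E\sum_kc_k(T_k)\le3\,\mathbb E^{**}\sum_kc_k^\eta+\frac3N,\qquad\eta=\epsilon\Lambda^{-Cq\log N},$$
*where $c_k^\eta$ refers to the exact factor of $A$.*

*Proof.* The matrix $DAD$ satisfies (2.1) with $\kappa\Lambda^{4(q-1)}$ in place of $\kappa$. Its exact factor $DL$ is entrywise no larger than $L$ in absolute value.

Under exact elimination of $DAD$, the probability of first leaving the group order at a given step is at most $N\kappa^2\Lambda^{-8}$. Incompatible orderings thus have total probability at most $\Lambda^{-6}$. They contribute at most $3N^3\Lambda^{-6}\le1/N$ to the bound of Theorem 2.2. Each compatible ordering is at least as likely under $\mathbb E^{**}$. ∎

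### 6.3. Complete pivoting is unstable

Complete pivoting chooses the largest remaining diagonal entry. It cannot replace (2.4) in Corollary 6.1, even for well-conditioned matrices.

**Proposition 6.3.** *There are absolute constants $C,c>0$ such that, for infinitely many $N$, some positive-definite matrix of condition number at most $C$ and some sparsity pattern have the following property. Under complete pivoting, the part of the exact factor outside the pattern has norm at most $Ce^{-c\sqrt N}$, yet ICHOL(0) meets a negative pivot.*

The proof is in Appendix A.

## 7. Comparison to related work

### 7.1. Sparse factorization of kernel matrices

The stability proof in [20] needs an ordering with $O(\log N)$ rounds of mutually decoupled, well-conditioned block eliminations. Schäfer, Katzfuss and Owhadi [19] later avoided error propagation altogether by computing the columns of an *inverse* factor independently, which also improves the logarithmic factors. Their method takes a sparsity pattern and entries of the covariance matrix as input. It does not factorize a sparse precision matrix from that matrix's own entries.

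Theorem 2.2 needs no such structure and finds the pattern during the elimination. Theorem 2.4 concerns the stability of the original algorithm, and it does not improve the complexity obtained in [19].

### 7.2. Randomly pivoted Cholesky factorization

The effect of a random pivot on the expected Schur complement underlies the work of Chen, Epperly, Tropp and Webber [3]. Steinerberger [21] proved that the squared-diagonal rule contracts the Frobenius norm in expectation. Epperly [7] obtained high-probability spectral-norm bounds for sampling proportionally to the diagonal. Lemma 5.5 belongs to this line of work.

The new ingredients are Lemma 5.3 and Theorem 5.4, which control the difference between an exact and a perturbed elimination. The penalized comparison in Theorem 5.4 is analogous to oracle inequalities for thresholding [5].

### 7.3. Random orderings and fast sparse solvers

A uniformly random elimination order is central to [12]. For Laplacians, Durfee, Gao, Goranci and Peng [6] use the fact that Schur complements onto random subsets are described by short walks. Lemma 5.6 is an algebraic counterpart, and its concentration step resembles the analysis of uniform Nyström sampling [2].

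For elliptic problems, multigrid methods, hierarchical matrices and gamblets [17] already give near-linear solvers by using coarse spaces or geometric partitions. We know of no earlier near-linear bound under the two algebraic hypotheses of Theorem 2.3 alone.

Finally, Section 5.6 combines comparison bounds for triangular systems [9, Chapter 8] with the counting of monotone paths in a random order, as in [16].

## 8. Conclusions

With random pivots, the cost of computing an accurate Cholesky factor of any positive-definite matrix is governed by the significant entries of its exact factor. Proving that incomplete factorization is fast therefore reduces to estimating the exact factor.

The results have three limitations. The comparison is with the exact factor in the randomized ordering, which need not be the sparsest ordering. The constants in the tolerances are chosen for the proof, and we make no claim about practical parameter values or rounding errors. We also do not know whether $(2\kappa)^{O(\log N)}$ can be replaced by a polynomial in $N\kappa$, or whether Theorem 2.4 holds without the shuffle.

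## Appendix A. Proof of Proposition 6.3

Let $n\ge20$ be even, and put $b=6n$ and $N=nb+1$. With $Z$ the $n\times n$ lower shift, define
$$M:=(\mathrm{Id}+\tfrac23Z)^3=\mathrm{Id}+2Z+\tfrac43Z^2+\tfrac8{27}Z^3.$$
Its singular values lie in $[1/27,125/27]$. Let $v:=b^{-1/2}(1,\dots,1)^\top\in\mathbb R^b$ and $\zeta:=(3/4)^{n/2}$. Let $D=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, where $\sigma_l:=(1-1/n)^l\in[1/4,1]$. Define $A:=LL^\top$ by
$$L:=\begin{pmatrix}L_0&0\\x^\top&1/4\end{pmatrix},\qquad L_0:=\big(\mathrm{Id}+(M-\mathrm{Id})\otimes vv^\top\big)(D^{1/2}\otimes\mathrm{Id}),\qquad x:=\zeta\sigma_1^{-1/2}e_1\otimes v.$$
The matrix $L$ is lower triangular, and $\|L\|$ and $\|L^{-1}\|$ are bounded by absolute constants.

The first $nb$ indices form $n$ blocks of size $b$. Let the pattern contain all pairs except those joining the last index to an odd-numbered block. The part of $L$ outside the pattern is $x$, and $\|x\|\le2\zeta\le Ce^{-c\sqrt N}$.

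We first identify the pivot order. While block $l$ is being eliminated, its remaining diagonal entries equal $\sigma_l$. Those of later blocks are at most
$$\sigma_{l+1}+\frac{\sigma_l}b\Big(4+\frac{16}9+\frac{64}{729}\Big)<\sigma_{l+1}+\frac{\sigma_l}n=\sigma_l.$$
The last diagonal entry is at most $A_{NN}=\|x\|^2+1/16<1/4$. Complete pivoting therefore takes the blocks in order, and by symmetry the order within a block is immaterial. The same holds for ICHOL(0), which computes $L_0$ exactly.

Let $\hat x^\top$ be the computed last row, without its diagonal entry. It vanishes on odd blocks and satisfies $L_0\hat x=L_0x$ on even blocks. Hence $\hat x=(D^{-1/2}\xi)\otimes v$, where $\xi_l=0$ for odd $l$ and $(M\xi)_l=\zeta(Me_1)_l$ for even $l$. These equations give
$$\xi_2=2\zeta,\qquad\xi_4=-(4/3)^3\zeta,\qquad\xi_l=-\tfrac43\,\xi_{l-2}\quad(l=6,8,\dots,n).$$
Thus $|\xi_n|=(4/3)^{n/2+1}\zeta=4/3$, and the last pivot $A_{NN}-\|\hat x\|^2$ is negative. ∎
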